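\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbf N}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\RR{{\mathbf R}}
\def\P{\mathcal P}
\def\onu{\overline\nu}
\DeclareMathOperator{\gr}{gr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Graded modules of composite valuations on local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A natural way to study the semigroup of a valuation on a noetherian local domain $R$ is by induction on the rank. Let $\nu=\nu_1\circ\onu$ be a composite valuation dominating $R$, with value group $\Lambda\times G$ in the lexicographic order, where $\Lambda$ and $G$ are the groups of $\nu_1$ and $\onu$. Assume that $\nu$ is \emph{rational}, meaning that it has the same residue field as $R$, and let $P$ be the center of $\nu_1$ on $R$. For $\gamma\in\Lambda$, let $\P_\gamma$ and $\P_\gamma^+$ be the ideals of $R$ defined by $\nu_1\ge\gamma$ and $\nu_1>\gamma$. The valuation $\nu$ filters $\P_\gamma/\P_\gamma^+$, with associated graded module
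$$
E_\gamma=\bigoplus_{\delta\in G}\{f\in R\mid \nu(f)\ge(\gamma,\delta)\}\big/\{f\in R\mid \nu(f)>(\gamma,\delta)\}
$$
over the ring $E_0=\gr_{\onu}R/P$. In \cite{CT} this module is written $\gr_{\mathcal F(\gamma)}\P_\gamma/\P_\gamma^+$.

Since $\P_\gamma/\P_\gamma^+$ is finitely generated over $R/P$, one may ask, following \cite{Te}, whether $E_\gamma$ is finitely generated over $E_0$. The main result of Cutkosky and Teissier (\cite{CT}, Propositions 7.2 and 8.4) is that this fails for $R=K[x,y,u,v]_{(x,y,u,v)}$, with $K$ algebraically closed. They construct two valuations, with groups $\ZZ\times\QQ$ and $(\ZZ+\alpha\ZZ)\times\ZZ[\frac12]$, for which no $E_n$ with $n\ge1$ is finitely generated. For the second one, all the $E_{n\alpha}$ are nevertheless finitely generated, and the residue field of $\nu_1$ is the quotient field of $R/P$. We give a short proof of both statements (Theorem \ref{main}). It works over any field and for any non finitely generated group $G$ between $\ZZ$ and $\QQ$, and it avoids a residual extension in both cases.

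The proofs in \cite{CT} exhibit infinitely many new generators. In the first example they come from a transcendental series, built inductively to escape a sequence of semigroups. In the second they come from an explicit sequence of key polynomials, which gives the whole semigroup of $\onu$. The closest later results known to us concern extensions of two dimensional local rings, and are also based on key polynomials, or generating sequences (\cite{CV}, Example 9.4; \cite{C}; \cite{D}). In particular, Corollary 0.6 of \cite{C} shows that, for a nondiscrete valuation of rational rank one dominating a two dimensional excellent regular local ring, the graded ring of a quadratic transform is not a finitely generated algebra over the original graded ring.

The point of this paper is that the semigroup of $\onu$ need not be computed or controlled. In section \ref{crit}, a descent of a few lines shows that if the modules in question were finitely generated, then the \emph{group} of $\onu$ would be too. So any valuation with the required group will do. Section \ref{series} recalls two classical series, with proofs, and section \ref{ex} proves the theorem. The modules $W_n$ and the substitution $v\mapsto \frac yxt+t^\alpha$ used there are taken from section 8 of \cite{CT}, where the contradiction also comes in the end from unbounded denominators. Section \ref{ord}, which is independent of the others, shortens the proof of the theorem of \cite{CT} on accumulation points.

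\section{A criterion for non finite generation}\label{crit}

Let $(A,m)$ be a local domain with quotient field $L$. Let $\onu$ be a real valued valuation of $L$ whose ring $R_{\onu}$ dominates $A$. Write $G$ for its value group and $S=\onu(A\setminus\{0\})$. An $A$-submodule $W$ of $L$ has the associated graded $\gr_{\onu}A$-module
$$
\gr_{\onu}W=\bigoplus_{\delta\in G}\{f\in W\mid\onu(f)\ge\delta\}\big/\{f\in W\mid\onu(f)>\delta\}.
$$

\begin{Lemma}\label{descent}
Suppose that $G$ is not finitely generated, and that
$$
x^{-1}m\subset W\subset R_{\onu}
$$
for some nonzero $x\in m$. Then $\gr_{\onu}W$ is not a finitely generated $\gr_{\onu}A$-module.
\end{Lemma}

\begin{proof}
Suppose that it is generated by nonzero homogeneous elements of degrees $w_1,\ldots,w_r$. Then all $w_i\ge0$, and the value of any nonzero element of $W$ lies in some $w_i+S$. Let $H$ be the group generated by $\onu(x),w_1,\ldots,w_r$. Since $S$ generates $G$ and $H\ne G$, there is a value $s=\onu(f)\in S\setminus H$, with $f\in A$. As $s\neq0$, we have $f\in m$, so $f/x\in W$. Hence
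$$
s-\onu(x)=w_i+s'
$$
for some $i$ and some $s'\in S$. Thus $s'\in S\setminus H$ and $s'\le s-\onu(x)$. Since $\onu(x)>0$, repeating this step leads to a negative element of $S$, which is absurd.
\end{proof}

\section{Two classical series}\label{series}

For a field $K$ and a totally ordered abelian group $\Gamma$, we write $K((t^\Gamma))$ for the field of series over $K$ with well ordered support in $\Gamma$. It is valued by the least exponent.

The existence of plane valuations with a prescribed group in $\QQ$ is well known (\cite{ZS}, Chapter VI, \S15, Example 3). We include a proof, which uses the standard argument for the primitive element theorem.

\begin{Lemma}\label{plane}
Let $K$ be a field and let $\ZZ\subset G\subset\QQ$ be a group which is not finitely generated. The rational function field $K(x,y)$ has a valuation $\onu$, trivial on $K$, with value group $G$, residue field $K$, and $\onu(x)=\onu(y)=1$.
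\end{Lemma}

\begin{proof}
Write $G=\bigcup_{k\ge0}\frac1{N_k}\ZZ$ with $N_0=1$ and $N_k\mid N_{k+1}$. Let $\onu$ be the valuation of $K((x^G))$ and put $x_k=x^{1/N_k}$. We choose integers $0=e_0<e_1<\cdots$ such that $y_k=x+\sum_{i=1}^kx^{e_i}x_i$ satisfies $K(x,y_k)=K(x_k)$. This holds for $k=0$.

Given $y_k$, write $x_k=f_k(y_k)$ with $f_k\in K(x)[Y]$. By continuity of $f_k$, there is $b_k>e_k$ such that
\begin{equation}\label{cont}
\onu(\eta-y_k)\ge b_k\quad\Longrightarrow\quad\onu(f_k(\eta))=1/N_k.
\end{equation}
The simple algebraic extension $K(x_{k+1})/K(x)$ has finitely many intermediate fields. So two distinct integers $e,e'\ge b_k$ give the same field $K(x,y_k+x^ex_{k+1})$. It contains $(x^e-x^{e'})x_{k+1}$, and hence equals $K(x_{k+1})$. Take $e_{k+1}=e$.

Now let $y=x+\sum_{i\ge1}x^{e_i}x_i$. By (\ref{cont}), $\onu(f_k(y))=1/N_k$ for all $k$. So the subfield $K(x,y)$ of $K((x^G))$ has value group $G$ and residue field $K$. Since $\ZZ$ has infinite index in $G$, the series $y$ is transcendental over $K(x)$.
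\end{proof}

The second series, and the argument for it, are modelled on Liouville's.

\begin{Lemma}\label{liouville}
For any field $L$, the series $\theta=\sum_{k\ge2}t^{k!}$ is transcendental over $L(t)$.
\end{Lemma}

\begin{proof}
Suppose that $g(t,\theta)=0$, where $0\ne g\in L[t,Z]$ has total degree $d$. The partial sums $\theta_k=t^{2!}+\cdots+t^{k!}$ are distinct, so $g(t,\theta_k)\ne0$ for some $k>d$. This polynomial has degree at most $d\cdot k!$, but it is congruent to $g(t,\theta)=0$ modulo $t^{(k+1)!}$, a contradiction.
\end{proof}

\section{Examples where no $E_n$ with $n\ge 1$ is finitely generated}\label{ex}

Take $K$, $G$ and $\onu$ as in Lemma \ref{plane}, and set
$$
A=K[x,y]_{(x,y)},\quad L=K(x,y),\quad R=K[x,y,u,v]_{(x,y,u,v)},\quad P=(u,v)R.
$$
Then $\onu$ dominates $A=R/P$. Put $z=y/x$ and
$$
W_n=A+Az+\cdots+Az^n\qquad(n\in\NN).
$$
We consider two choices of an ordered group $\Lambda$ and a series $\theta\in L((t^\Lambda))$:
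\begin{enumerate}
\item[(a)] $\Lambda=\ZZ$, and $\theta=\sum_{k\ge2}t^{k!}$;
\item[(b)] $\Lambda=\ZZ+\alpha\ZZ$, where $1$ and $\alpha$ are rationally independent elements of a totally ordered abelian group with $0<1<\alpha$, and $\theta=t^\alpha$.
\end{enumerate}
The series $t$ and $\theta$ are algebraically independent over $L$. In case (a) this is Lemma \ref{liouville}, and in case (b) the monomials $t^i\theta^j$ have distinct exponents. So
$$
u\mapsto t,\qquad v\mapsto zt+\theta
$$
defines an $L$-embedding of $L(u,v)$ in $L((t^\Lambda))$. If the image of $f\ne0$ has leading term $ct^\gamma$, set
$$
\nu_1(f)=\gamma,\qquad\nu(f)=(\gamma,\onu(c)).
$$
Then $\nu_1$ has residue field $L$, and $\nu=\nu_1\circ\onu$ has residue field $K$. The group of $\nu$ is $\Lambda\times G$, since $\nu(L^*)=\{0\}\times G$, $\nu(u)=(1,0)$ and, in case (b), $\nu(v-zu)=(\alpha,0)$. The image of $f\in R$ has no negative exponents, and its constant term is the class of $f$ in $A$. Hence $\nu_1$ has center $P$ and $\nu$ dominates $R$.

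Taking the coefficient of $t^\gamma$ is an $A$-linear map $\P_\gamma\to L$ with kernel $\P_\gamma^+$. Let $C_\gamma$ be its image. By the definition of $\nu$, the map carries the filtration by $\nu$ to the filtration by $\onu$, so that
\begin{equation}\label{iso}
E_\gamma\cong\gr_{\onu}C_\gamma\quad\mbox{as $\gr_{\onu}A$-modules.}
\end{equation}

\begin{Lemma}\label{coeff}
Let $n,j\in\NN$. In case (a) we have $C_n=W_n$. In case (b) we have $C_{n+j\alpha}=x^jW_n$.
\end{Lemma}

\begin{proof}
Each element of $R$ is a polynomial $f\in A[u,v]$ divided by an element of $1+(u,v)A[u,v]$. The denominator does not affect the leading term, so it suffices to consider $f\in A[u,v]$.

(a) Put $v'=v-\sum_{k=2}^nu^{k!}$. Then $A[u,v]=A[u,v']$, and $v'$ maps to $zt$ modulo $t^{n+1}$. The coefficient of $t^n$ in the image of $\sum a_{il}u^i(v')^l$, with $a_{il}\in A$, is therefore $\sum_{i+l=n}a_{il}z^l\in W_n$. The forms of degree $n$ in $u,v'$ lie in $\P_n$ and give all of $W_n$.

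(b) The linear form $w=xv-yu$ maps to $xt^\alpha$. A form of degree $d$ in $u,v$ is an $L$-linear combination of the $u^{d-l}w^l$, so its image involves only the exponents $(d-l)+l\alpha$, $0\le l\le d$. Different degrees involve disjoint sets of exponents. To compute $C_{n+j\alpha}$ we may thus take $f$ to be a form of degree $n+j$.

The exponents increase with $l$, so $f\in\P_{n+j\alpha}$ if and only if $w^j$ divides $f$ in $L[u,v]$. Now $w$ is primitive over the factorial ring $A$. By Gauss's lemma, the condition means that $f=w^jg$ for a form $g\in A[u,v]$ of degree $n$. The coefficient of $t^{n+j\alpha}$ is then $x^jg(1,z)$, and $g(1,z)$ runs through $W_n$.
\end{proof}

\begin{Theorem}\label{main}
Let $K$ be a field, let $\ZZ\subset G\subset\QQ$ be a group which is not finitely generated, and let $\Lambda$ be $\ZZ$ or $\ZZ+\alpha\ZZ$, as in (a) or (b). There is a rational valuation $\nu=\nu_1\circ\onu$ of $K(x,y,u,v)$ dominating $R=K[x,y,u,v]_{(x,y,u,v)}$, with value group $\Lambda\times G$ in the lexicographic order, which has the following properties.
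\begin{enumerate}
\item The center $P$ of $\nu_1$ on $R$ satisfies $R/P\cong K[x,y]_{(x,y)}$, and the residue field of $\nu_1$ is the quotient field of $R/P$.
\item For every integer $n\ge1$, the $\gr_{\onu}R/P$-module $E_n$ is not finitely generated. In case (b), neither is $E_{n+j\alpha}$ for any $j\in\NN$.
\item In case (b), the $\gr_{\onu}R/P$-module $E_{j\alpha}$ is free of rank one for every $j\in\NN$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take the valuation constructed above, for which (1) has been checked. By (\ref{iso}) and Lemma \ref{coeff}, the modules $E_n$ and $E_{n+j\alpha}$ are isomorphic to $\gr_{\onu}W_n$, up to a shift of degrees. Since $W_0=A$, this gives (3). For $n\ge1$ we have
$$
x^{-1}(x,y)A=A+Az\subset W_n\subset R_{\onu},
$$
because $\onu(z)=0$. So Lemma \ref{descent} gives (2).
\end{proof}

\begin{Remark}
Proposition 7.2 of \cite{CT} is case (a) with $G=\QQ$, and Proposition 8.4 is case (b) with $G=\ZZ[\frac12]$. Three points in the 2007 wording of these propositions need care.

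First, Proposition 7.2 is stated with three variables but proved with four. Four are needed: if $R$ is regular of dimension three and $\dim R/P=2$, then $P=pR$ is principal, $\P_n=p^nR$, and $E_n$ is free of rank one. Second, in Proposition 8.4 (1), the residue field of $\nu_1$ is to be compared with the quotient field of $R/P$, as it is in the proof there. Third, the rank is determined by the value group. It is two in case (a), and in case (b) exactly when $\ZZ+\alpha\ZZ$ is archimedean, which is implicit in \cite{CT}.
\end{Remark}

\section{Semigroups of ordinal type less than $\omega^\omega$}\label{ord}

The next statement contains Theorem 3.2 and Corollary 3.3 of \cite{CT}. The idea that $m$-fold sums of a convergent increasing sequence have ordinal type at least $\omega^m$ comes from Lemma 3.1 of that paper. We obtain this by translating intervals, in place of the nested choices of indices made there, and deduce both conclusions from one claim.

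\begin{Theorem}
Let $S$ be a well ordered subsemigroup of $\RR^n$ with the lexicographic order, of ordinal type less than $\omega^\omega$. Then $S$ has no accumulation point in the Euclidean topology, and its ordinal type is at most $\omega^n$.
\end{Theorem}

\begin{proof}
For $0\le k<n$ and $c\in\RR^k$, let $S_c$ be the set of $r\in\RR$ such that some element of $S$ begins with $(c,r)$. Choosing one such element for each $r$ embeds $S_c$ in $S$ as an ordered set. Also $S_c+S_d\subset S_{c+d}$ for $c,d\in\RR^k$. We claim that $S_c$ has only finitely many elements below any real bound.

If not, the well ordered set $S_c$ contains a sequence $a_1<a_2<\cdots$ with a finite limit $a$. We show by induction on $m\ge1$ that $S_{mc}$ meets every interval $(b,ma)$, $b<ma$, in a set of type at least $\omega^m$. This is clear for $m=1$. If it holds for $m$, translation by $a_{i+1}$ shows that $S_{(m+1)c}$ meets
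$$
(a_i+ma,\ a_{i+1}+ma)
$$
in a set of type at least $\omega^m$. These intervals follow one another, and all but finitely many lie in any given $(b,(m+1)a)$. This gives type at least $\omega^m\cdot\omega=\omega^{m+1}$ and completes the induction. So $S$ has type at least $\omega^m$ for all $m$, a contradiction which proves the claim.

Applying the claim to each coordinate in turn, we see that every subset of $S$ bounded in the Euclidean norm is finite. So $S$ has no accumulation point. Finally, for $s\in S$, replace each coordinate $s_k$ by the number of elements of $S_{(s_1,\ldots,s_{k-1})}$ less than $s_k$. This is an order preserving injection of $S$ into $\NN^n$ with the lexicographic order, which has type $\omega^n$.
\end{proof}

\end{document}
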